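\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bd{\begin{description}}
\def\ed{\end{description}}
\def\qed{\hfill$\Box$\medskip}
\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\def\setC{\mathbb C}

\begin{document}
\sloppy

\begin{center}
{\Large The Parabose Fock Space of Urs\\ as a Space of Relativistic Particles}

\vspace*{2ex}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
In ur theory, particles are built from parabose quantized qubits. The Fock space of order $p$ is known to contain every Young diagram with at most $p$ rows exactly once, and particular vacuum and particle states have been constructed. We extend the multiplicity-one rule to all noncompact algebras $u(R_1,R_2)$, including the conformal case $u(2,2)$. We construct the ground state of every multiplet and find a product formula for its norm. From this we obtain, for every $p$, all Lorentz vacua and all massless and massive particle states as explicit series of urs. At order two, each mass, spin and compatible ur charge occurs exactly once; at higher orders it occurs infinitely often. Finally, for $p\ge2$ the least mean number of urs in a state of mass at least $m$ is $m+a_0m^{1/3}+O(1)$, where $-a_0$ is the first zero of the Airy function.

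\bd
\item[Keywords:] ur-object, parabose statistics, conformal group, Young diagrams, particle states
\item[AMS Classification:] 81R05, 17B10, 22E46, 81P05
\ed
\end{abstract}

\section{Introduction}

Lyre's account of ur theory \cite{lyre} connects information with matter in three steps. Parabose quantization selects one tensor of urs for each standard scheme. Suitable series of such tensors describe a Lorentz vacuum and particles. The number of urs in a particle is estimated as the cosmic radius divided by the Compton wavelength. Which particles the theory contains, and how they relate to quarks and leptons, is left open there.

The first step is now well understood for the compact algebra $u(R)$. Lievens, Stoilova and Van der Jeugt \cite{lsv} found an orthonormal basis with its matrix elements, and Bisbo and Van der Jeugt \cite{bv} expressed it in creation operators. Momenta and boosts, however, change the number of urs and lie outside $u(R)$. For the second step, G\"ornitz, Graudenz and von Weizs\"acker \cite{ggw} and G\"ornitz and Schom\"acker \cite{gs} constructed particular massless and massive states. We know of no classification.

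This paper gives a theorem for each step. Section 2 proves the multiplicity rule for $u(R_1,R_2)$, of which the rule in \cite{lyre} is the case $R_2=0$, and computes the norms of the ground states. Section 3 classifies and constructs all vacua and particle states. Section 4 replaces the estimate of the ur number by a sharp inequality.

\section{Conformal Multiplets as Pairs of Young Diagrams}

\subsection{Parabose Quantization and Multiplicity One}

Fix an integer $p\ge1$. We use the Clifford form of Green's decomposition \cite{gm,salom,bdv}. Let $e_1,\dots,e_p$ satisfy $\{e_\beta,e_\gamma\}=2\delta_{\beta\gamma}$, and consider Clifford-valued polynomials in $R$ vectors $x_r\in\setC^p$. In the scalar product the Clifford monomials are orthonormal and $\partial_{r\beta}=\partial/\partial x_{r\beta}$ is adjoint to $x_{r\beta}$. Put
\be
a_r^+=\sum_\beta x_{r\beta}e_\beta,\qquad a_r=\sum_\beta \partial_{r\beta}e_\beta,\qquad \Omega=1 .
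\ee
The Fock space $F_p$ is spanned by the vectors $a^+_{r_1}\cdots a^+_{r_n}\Omega$. The ur number $n$ is the polynomial degree, and $n_r$ is the degree in $x_r$. The bilinear operators are
\be
\begin{gathered}
\alpha_{rs}=\tfrac12\{a_r,a_s\}=\partial_r\cdot\partial_s,\qquad
\alpha^+_{rs}=\tfrac12\{a^+_r,a^+_s\}=x_r\cdot x_s,\\
\tau_{rs}=\tfrac12\{a^+_r,a_s\}=x_r\cdot\partial_s+\tfrac p2\delta_{rs}.
\end{gathered}
\ee
The group $O(p)$ acts unitarily by $(gf)(x)=g\,f(g^{-1}x)$ and commutes with all these operators. Its invariants are exactly $F_p$. Indeed, by the first fundamental theorem for $O(p)$ \cite{gw}, they are spanned by polynomials in the $x_r\cdot x_s$ times antisymmetrized products of the $a_r^+$.

Now split $R=R_1+R_2$ into urs $x_1,\dots,x_{R_1}$ and anti-urs $y_t=x_{R+1-t}$, $t=1,\dots,R_2$. From here on, $\alpha_{rs}$ and $\alpha^+_{rs}$ always carry mixed indices $r\le R_1<s$. The $\tau$'s with two ur or two anti-ur indices span $\kk=gl(R_1)\oplus gl(R_2)$. Together with the $\alpha_{rs}$ and $\alpha^+_{rs}$ they span the complexification $\g$ of $u(R_1,R_2)$. Apart from the shift $p/2$, a representation of $\kk$ in $F_p$ is labelled by a pair of Young diagrams $(\lambda,\mu)$, called its type. Highest weights refer to the orders $x_1,x_2,\dots$ and $y_1,y_2,\dots$, and $\ell(\lambda)$ is the number of rows.

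\bd
\item[Definition ``ground state'':] A ground state is a vector annihilated by all $\alpha_{rs}$. The ground states in $F_p$ form a space $U$.
\item[Definition ``admissible pair'':] A pair $(\lambda,\mu)$ is admissible if
\be
\ell(\lambda)\le R_1,\qquad \ell(\mu)\le R_2,\qquad \ell(\lambda)+\ell(\mu)\le p .
\ee
We then put $\nu=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\mathbb Z^p$ and $e^\nu=e_1^{\nu_1}\cdots e_p^{\nu_p}$.
\ed

Let $X_j=\frac1{j!}\sum_{\pi\in S_j}{\rm sgn}(\pi)\,a^+_{\pi(1)}\cdots a^+_{\pi(j)}$, and let $Y_j$ be the same expression in the first $j$ anti-urs. Taking one factor for each column $c$, of height $|c|$, define
\be
w_{\lambda\mu}=\prod_{c\subset\lambda}X_{|c|}\ \prod_{c\subset\mu}Y_{|c|}\ \Omega .
\ee
Let $v_{\lambda\mu}$ be the orthogonal projection of $w_{\lambda\mu}$ onto $U$.

We use the compact rule as a known result \cite{ok,lsv,bv}: {\em for $R_2=0$, the space $F_p$ is the sum of the $gl(R)$-modules $\lambda$ with $\ell(\lambda)\le\min(p,R)$, each occurring once, with highest weight vector $w_{\lambda\emptyset}$.}

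\bd
\item[Theorem 1 (Rule of Multiplicities):] The space $U$ contains each admissible type exactly once, and no other type. The component $U(\lambda,\mu)$ has highest weight vector $v_{\lambda\mu}$. The multiplets $L(\lambda,\mu)=\setC[\alpha^+_{rs}]\,U(\lambda,\mu)$ are irreducible, pairwise inequivalent $\g$-modules, and
\be\label{dec}
F_p=\bigoplus_{(\lambda,\mu)\ {\rm admissible}}L(\lambda,\mu).
\ee
\ed

{\em Proof.} The orthogonal complement of $U$ is $D=\sum\alpha^+_{rs}F_p$, so $U\cong F_p/D$ as $\kk$-modules. The creation operators commute with the $\alpha^+_{rs}$ and therefore act on $F_p/D$. There, every ur operator anticommutes with every anti-ur operator. Hence multiplication is a surjective $\kk$-map
\[
F_p^{\rm ur}\otimes F_p^{\rm anti}\longrightarrow F_p/D ,
\]
where the two factors are the Fock spaces of the urs and of the anti-urs alone. By the compact rule, each type occurs at most once in $U$, and it occurs exactly when $w_{\lambda\mu}\notin D$.

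Suppose $\ell(\lambda)+\ell(\mu)>p$. Modulo $D$ we may bring the factors $X_{\ell(\lambda)}$ and $Y_{\ell(\mu)}$ together and replace their product by its total antisymmetrization. This involves more than $p$ vectors of $\setC^p$ and vanishes, so $w_{\lambda\mu}\in D$.

For an admissible pair, consider the point
\be\label{xi}
\xi:\qquad x_r=e_r\ \ (r\le\ell(\lambda)),\qquad y_t=e_{p+1-t}\ \ (t\le\ell(\mu)),
\ee
with all other vectors zero. All $x_r\cdot y_t$ vanish at $\xi$, and so does every element of $D$. But $w_{\lambda\mu}(\xi)=\pm e^\nu\ne0$. This proves the statements about $U$.

Induction on $n$ gives $F_p=\setC[\alpha^+_{rs}]U$, and each $L(\lambda,\mu)$ is a $\g$-module by the commutation relations. The algebra $\g$ is closed under adjoints and contains $n$ up to a constant. So the orthogonal projection onto a submodule of $L(\lambda,\mu)$ commutes with $\g$. By Schur's lemma it is $0$ or $1$ on the part of lowest degree, which generates the module. Thus $L(\lambda,\mu)$ is irreducible. Different multiplets have different lowest types, so they are inequivalent and orthogonal. \qed

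For comparison, Kashiwara and Vergne \cite{kv} showed that the ordinary Bose space of $Rp$ oscillators contains the same multiplets, each as often as the dimension of the $U(p)$-module of highest weight $\nu$. For $R_1=R_2=2$ that space describes $p$ massless particles \cite{hm}. Parabose statistics therefore keeps every conformal multiplet of $p$ massless particles and removes all repetitions. In the language of Gelfand and Zelevinsky \cite{gz}, $F_p$ is a model for these representations. Tensor products of conformal representations were also studied in Castell's group \cite{heid}, whose unpublished theses we have not seen.

\subsection{The Norms of the Ground States}

Let $H(\lambda)$ be the product of the hook lengths of $\lambda$, and let $(z)_b=z(z+1)\cdots(z+b-1)$.

\bd
\item[Theorem 2 (Rule of Norms):] For an admissible pair put $b_{ij}=\lceil(\nu_i-\nu_j)/2\rceil$. Then
\be\label{norm}
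\|v_{\lambda\mu}\|^2=\frac{H(\lambda)H(\mu)}{c(\nu)},\qquad
c(\nu)=\prod_{1\le i<j\le p}\frac{\big(\frac{j-i}2\big)_{b_{ij}}}{\big(\frac{j-i+1}2\big)_{b_{ij}}}.
\ee
\ed

The proof reduces the norm to an integral over $O(p)$, which factorizes in the manner of Gindikin and Karpelevich \cite{gk}.

\medskip
{\em Proof.} Put $H=H(\lambda)H(\mu)$. Let $\Delta$ be the product of one factor $\det(x_{r\beta})_{r,\beta\le j}$ for each column of height $j$ in $\lambda$, and one factor $\det(y_{t,p+1-\beta})_{t,\beta\le j}$ for each such column in $\mu$. This polynomial, taken from \cite{kv}, is a highest weight vector of type $(\lambda,\mu)$. It is annihilated by the $\alpha_{rs}$ because $x$ and $y$ enter through disjoint sets of coordinates.

Every scalar highest weight polynomial $f$ of this type satisfies
\be\label{repr}
\langle\Delta,f\rangle=H\,f(\xi).
\ee
To see this, recall that these $f$ form an irreducible module of $GL(p)\times GL(p)$ in which $\Delta$ spans an extreme weight space \cite{gw}. Both sides of (\ref{repr}) vanish on all other weight spaces. Moreover $\Delta(\xi)=1$ and $\langle\Delta,\Delta\rangle=H$. The latter follows from Capelli's identity: removing the first column by differentiation produces the hook lengths of that column.

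Put $\Phi=\Delta\,e^\nu$ and $\bar\Phi=\int_{O(p)}g\Phi\,dg$, with normalized Haar measure. Then $\bar\Phi$ is the orthogonal projection of $\Phi$ onto $F_p$, and by Theorem 1 it is a multiple of $v_{\lambda\mu}$. From (\ref{repr}),
\[
\langle\bar\Phi,v_{\lambda\mu}\rangle=\langle\bar\Phi,w_{\lambda\mu}\rangle=\langle\Phi,w_{\lambda\mu}\rangle=\pm H,
\qquad
\|\bar\Phi\|^2=\langle\Phi,\bar\Phi\rangle=Hc,
\]
where
\[
c=\int_{O(p)}\Delta(g^{-1}\xi)\,\langle e^\nu,g\,e^\nu\rangle\,dg .
\]
Hence $c>0$ and $\|v_{\lambda\mu}\|^2=H/c$. It remains to show $c=c(\nu)$.

The function $\Delta(g^{-1}\xi)$ is a product of upper left and lower right minors of $g$. For orthogonal $g$, the lower right minor of size $j$ is $\det g$ times the upper left minor of size $p-j$. After this substitution the upper left minor of size $j$ has exponent $\nu_j-\nu_{j+1}$. Here $\nu_{p+1}=0$, and only the parity matters for $j=p$. Reversing the order of the rows turns these minors, up to sign, into the lower left minors $d_j(g)$. So it suffices to prove
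\be\label{int}
\int_{O(p)}\prod_{j=1}^p d_j(g)^{\nu_j-\nu_{j+1}}\ g\,e^\nu\,dg=\pm\,c(\nu)\;e_1^{\nu_p}\cdots e_p^{\nu_1}
\ee
for all nonincreasing $\nu\in\mathbb Z^p$. This is clear for $p=1$, and we use induction.

Write $g=G_{p-1}\cdots G_1h$, where $h\in O(p-1)$ fixes $e_1$ and $G_i$ rotates $e_i$ towards $e_{i+1}$ by the angle $\theta_i$. The $\theta_i$ are spherical coordinates of $ge_1$, so Haar measure is proportional to $\prod_i|\sin\theta_i|^{p-1-i}d\theta_i\,dh$. We have
\[
d_j(g)=\langle e_{p-j+1}\wedge\dots\wedge e_p,\ g(e_1\wedge\dots\wedge e_j)\rangle
=\sin\theta_1\cdots\sin\theta_{p-j}\ d_{j-1}(h),
\]
with $d_0=1$. For when the rotations are moved to the left side, those with $i>p-j$ fix the wedge product. The others change only its first vector, giving it the $e_1$-component $\sin\theta_1\cdots\sin\theta_{p-j}$.

Thus $\sin\theta_i$ occurs in the product of minors with exponent $\nu_1-\nu_{p+1-i}$. By induction the integral over $h$ gives
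\[
\pm\,c(\nu_2,\dots,\nu_p)\ e_1^{\nu_1}e_2^{\nu_p}\cdots e_p^{\nu_2}.
\]
Now integrate over $\theta_1,\theta_2,\dots$ in turn. At step $i$ the positions $i$ and $i+1$ carry the exponents $\nu_1$ and $\nu_j$, where $j=p+1-i$. If $\nu_1-\nu_j$ is even, $G_i$ fixes the monomial. If it is odd, $G_i$ gives $\cos\theta_i$ times the monomial and $\pm\sin\theta_i$ times the monomial with the two exponents exchanged. The cosine term integrates to zero. In both cases the result is the exchanged monomial, multiplied by
\[
\pm\frac{\int_0^\pi\sin^{j-2+2b_{1j}}\theta\,d\theta}{\int_0^\pi\sin^{j-2}\theta\,d\theta}
=\pm\frac{\big(\frac{j-1}2\big)_{b_{1j}}}{\big(\frac j2\big)_{b_{1j}}}.
\]
These are the remaining factors of $c(\nu)$, which proves (\ref{int}). \qed

For example, let $p\ge2$ and let both diagrams be a row of two boxes. Then
\[
v_{\lambda\mu}=\Big((a_1^+)^2(a_R^+)^2-\frac2{p+1}(\alpha^+_{1R})^2\Big)\Omega .
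\]
Direct calculation gives the squared norm $4p^2-8p/(p+1)$. Formula (\ref{norm}) gives the same number in the form $4p(p-1)(p+2)/(p+1)$.

\subsection{The Pair Operator}

To pass from ground states to whole multiplets we need
\be
C=\sum_{r\le R_1<s}\alpha^+_{rs}\alpha_{rs}.
\ee
It is nonnegative on $F_p$, with kernel $U$. A vector has level $N$ if it arises from $U(\lambda,\mu)$ by $N$ pair creations. Its type $(\lambda',\mu')$ is then obtained by adding $N$ boxes to each diagram. The content of a box is its column number minus its row number.

\bd
\item[Lemma:] On vectors of level $N$ and type $(\lambda',\mu')$,
\be\label{cas}
C=pN+(\mbox{sum of the contents of the $2N$ added boxes}).
\ee
This holds in $L(\lambda,\mu)$ and also in the induced module $V(\lambda,\mu)=\setC[\alpha^+_{rs}]\otimes U(\lambda,\mu)$, in which the $\alpha^+_{rs}$ act as independent variables.
\ed

{\em Proof.} This is the usual Casimir argument for lowest weight modules (cf.\ \cite{ehw}). Write $E_{ab}=\tau_{ab}-\frac p2\delta_{ab}$, let $r,r'$ run over urs and $s,s'$ over anti-urs, and put
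\[
T=\tfrac12\Big(\sum E_{rr'}E_{r'r}-R_1\sum E_{rr}\Big)+\tfrac12\Big(\sum E_{ss'}E_{s's}-R_2\sum E_{ss}\Big)+\tfrac p2\,n .
\]
On a given type, $T$ equals $pn/2$ plus the sum of all contents of both diagrams. The commutation relations give
\[
[C,\alpha^+_{tu}]=p\,\alpha^+_{tu}+\sum_r\alpha^+_{ru}E_{tr}+\sum_s\alpha^+_{ts}E_{us}=[T,\alpha^+_{tu}].
\]
So $T-C$ is constant on the module, and $C=0$ at level zero. \qed

\section{Vacuum and Matter as Series of Urs}

\subsection{Momentum and Pair Annihilation}

Following Castell \cite{castell}, we now take $R_1=R_2=2$, so that $y_1=x_4$ and $y_2=x_3$. The ur spin is
\[
\vec S=\tfrac12\big(\tau_{12}+\tau_{21},\ -i\tau_{12}+i\tau_{21},\ n_1-n_2\big),
\]
and $\vec S'$ is the same with $3,4$ in place of $1,2$. The anti-Hermitian Poincar\'e generators of \cite{lyre} can be written as
\be\label{gen}
\begin{aligned}
P_0+P_3&=i(\tau_{11}+\tau_{44})+\alpha_{14}-\alpha^+_{14},\\
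P_0-P_3&=i(\tau_{22}+\tau_{33})-\alpha_{23}+\alpha^+_{23},\\
P_1+iP_2&=i(\tau_{12}-\tau_{34})+\alpha_{24}+\alpha^+_{13},\\
P_1-iP_2&=i(\tau_{21}-\tau_{43})-\alpha_{13}-\alpha^+_{24},\\
\vec M=(M_{23},M_{31},M_{12})&=i(\vec S+\vec S'),\\
\vec N=(N_{14},N_{24},N_{34})&=\vec S'-\vec S-i\vec P\\
&\quad+(i\alpha^+_{13}-i\alpha^+_{24},\ \alpha^+_{13}+\alpha^+_{24},\ -i\alpha^+_{14}-i\alpha^+_{23}).
\end{aligned}
\ee
They commute with the ur charge $Q=n_1+n_2-n_3-n_4$. The ground states of a multiplet have spins and charge
\be
j_1=\tfrac12(\lambda_1-\lambda_2),\qquad j_2=\tfrac12(\mu_1-\mu_2),\qquad q=|\lambda|-|\mu| .
\ee

States of sharp momentum are not normalizable. As in \cite{lyre,ggw}, we describe them by formal series with one term of $F_p$ for each ur number, and we use Wigner's standard momenta.

\bd
\item[Definition ``vacuum'':] A nonzero series annihilated by all ten generators.
\item[Definition ``massless state'':] A nonzero series with $P=\frac{i\epsilon}2(1,0,0,1)$, $\epsilon>0$, which is a joint eigenvector of the null rotations $N_{14}-M_{31}$ and $N_{24}+M_{23}$. Nonzero eigenvalues would mean continuous spin. The helicity operator is $-iM_{12}$.
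\item[Definition ``massive state'':] A nonzero series with $P=i(m,0,0,0)$, $m>0$. The spin operator is $-i\vec M$.
\ed

Each ur number meets only finitely many multiplets in (\ref{dec}), and the generators preserve every multiplet. A series therefore solves these equations exactly when each of its multiplet components does.

The operator
\be
W=\exp\, i(\alpha^+_{23}-\alpha^+_{14})
\ee
is invertible on series and preserves multiplets. The known Lorentz vacuum is $W\Omega$. Conjugation $\partial_r\mapsto W\partial_rW^{-1}$ sends $\partial_1,\dots,\partial_4$ to
\be\label{shift}
\partial_1+ix_4,\qquad \partial_2-ix_3,\qquad \partial_3-ix_2,\qquad \partial_4+ix_1 .
\ee
Multiplying out and comparing with (\ref{gen}) gives
\be\label{conj}
\begin{aligned}
P_0+P_3&=W\alpha_{14}W^{-1}, & P_1+iP_2&=W\alpha_{24}W^{-1},\\
P_0-P_3&=-W\alpha_{23}W^{-1}, & P_1-iP_2&=-W\alpha_{13}W^{-1},\\
\vec M&=iW(\vec S+\vec S')W^{-1},\quad & \vec N+i\vec P&=W(\vec S'-\vec S)W^{-1}.
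\end{aligned}
\ee
Thus $W\phi$ has sharp momentum exactly when $\phi$ is an eigenvector of the four pair annihilators. Such eigenvectors are coherent states in the sense of Barut and Girardello \cite{bg}. A related use of the Cayley transform for general highest weight modules is due to Yamashita \cite{yam}.

\subsection{The Complete List of States}

\bd
\item[Theorem 3 (Rule of Particle States):] The series belonging to $L(\lambda,\mu)$ contain exactly the following states.

(a) There is a vacuum if and only if $j_1=j_2=0$. Up to a factor it is $Wv_{\lambda\mu}$.

(b) For each $\epsilon>0$ there is one massless state up to a factor. It is annihilated by the null rotations, has helicity $j_1-j_2$, and equals
\be\label{massless}
W\sum_{N=0}^\infty\frac{(i\epsilon\,\alpha^+_{14})^N}{N!\,(p+\lambda_1+\mu_1)_N}\ v_{\lambda\mu}.
\ee

(c) For $p=1$ there are no massive states. For $p=2$ the states of mass $m$ carry the single spin $J=j_1+j_2$. For $p\ge3$ they carry each spin $J=|j_1-j_2|,\dots,j_1+j_2$ once. The states of spin $J$ are
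\be\label{massive}
W\sum_{N=0}^\infty\Big(im\,C^{-1}(\alpha^+_{14}-\alpha^+_{23})\Big)^N u ,
\ee
where $u$ runs over the spin $J$ part of $U(\lambda,\mu)$ and $C$ is given by (\ref{cas}).
\ed

The spin content of an abstract conformal multiplet goes back to Mack \cite{mack}, and the helicity rule to Weinberg \cite{wein}. We derive both directly, since we need them for arbitrary formal series.

\medskip
{\em Proof.} Write $L=L(\lambda,\mu)$ and $U_0=U(\lambda,\mu)$. By (\ref{conj}) we must solve
\be\label{eig}
\alpha_{rs}\phi=\kappa_{rs}\phi .
\ee
In (a), $\kappa=0$. In (b), only $\kappa_{14}=i\epsilon$ is nonzero. In (c), only $\kappa_{14}=-\kappa_{23}=im$ are nonzero.

For $\kappa=0$ the solutions are the vectors of $U_0$. Lorentz invariance then means $\vec S\phi=\vec S'\phi=0$, which proves (a).

In general, the components $\phi_N$ of level $N$ satisfy
\be\label{rec}
C\phi_N=\sum\kappa_{rs}\alpha^+_{rs}\,\phi_{N-1}.
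\ee
Since $C$ is invertible at positive levels of $L$, a solution is determined by $\phi_0\in U_0$. To see which $\phi_0$ occur, identify a series $\phi$ with the linear functional $\langle\phi,\cdot\,\rangle$ on $L$. Every functional arises in this way, and (\ref{eig}) says that it factors through
\[
L_\kappa=L\Big/\sum(\alpha^+_{rs}-\bar\kappa_{rs})L .
\]

Let ${\cal K}$ be the kernel of the natural map $V(\lambda,\mu)\to L$. It is a submodule lying in positive levels. It contains every vector of positive level with $C=0$, because $C$ is invertible at those levels of $L$. These vectors generate ${\cal K}$ over $\setC[\alpha^+_{rs}]$. Indeed, if $z\in{\cal K}$ has $Cz=\gamma z$ with $\gamma\ne0$, then $z=\gamma^{-1}\sum\alpha^+_{rs}(\alpha_{rs}z)$, where the $\alpha_{rs}z\in{\cal K}$ have lower level.

In a diagram with at most two rows, the only box of negative content is the first box of the second row, of content $-1$. So the Lemma gives $C\ge pN-2$. There are three cases.

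{\em Order $p\ge3$.} Here ${\cal K}=0$ and $L_\kappa\cong U_0$. Every $\phi_0$ occurs.

{\em Order $p=2$.} At positive level, $C=0$ forces $N=1$, and both added boxes must start a second row. This is impossible if $\lambda$ or $\mu$ is empty. Then again $L_\kappa\cong U_0$, which has the single spin $j_1+j_2$.

Otherwise admissibility makes both diagrams single rows. Realize $U_0$ as the polynomials of bidegree $(2j_1,2j_2)$ in $(\zeta_1,\zeta_2)$ and $(\zeta_3,\zeta_4)$. The generators of ${\cal K}$ are then
\[
(\alpha^+_{13}\zeta_2\zeta_4-\alpha^+_{14}\zeta_2\zeta_3-\alpha^+_{23}\zeta_1\zeta_4+\alpha^+_{24}\zeta_1\zeta_3)\,f ,
\]
with $f$ of bidegree $(2j_1-1,2j_2-1)$. For $\kappa\neq0$ the space $L_\kappa$ is therefore $U_0$ modulo the multiples of a nonzero bilinear form, and it has dimension $2j_1+2j_2+1$. In case (c) this form is proportional to the rotation invariant $\zeta_1\zeta_4-\zeta_2\zeta_3$. By the Clebsch--Gordan series, exactly the spin $j_1+j_2$ remains.

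{\em Order $p=1$.} The urs are bosons, so $\alpha_{13}\alpha_{24}=\alpha_{14}\alpha_{23}$. This excludes (c). In case (b), evaluation at $x=(1,0,0,\bar\kappa_{14})$ with $e_1=1$ is a functional on $L_\kappa$ that does not vanish on $v_{\lambda\mu}$.

The map $\phi\mapsto\phi_0$ commutes with rotations, so these three cases and (\ref{rec}) prove (c).

In case (b) we have shown that (\ref{eig}) has nonzero solutions for every $p$. By (\ref{conj}), the null rotations act on them as $\tau_{43}-\tau_{12}$ and $i(\tau_{12}+\tau_{43})$. The operators $\tau_{12}$ and $\tau_{43}$ preserve the solution space, because $[\alpha_{rs},\tau_{12}]=\delta_{r1}\alpha_{2s}$ and $[\alpha_{rs},\tau_{43}]=\delta_{s4}\alpha_{r3}$ vanish on it. They commute and are nilpotent on $U_0$, where their common kernel is $\setC v_{\lambda\mu}$. So a joint eigenvector exists and is unique up to a factor. Its eigenvalues are zero, and we may take $\phi_0=v_{\lambda\mu}$.

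The vector $(\alpha^+_{14})^Nv_{\lambda\mu}$ has helicity $j_1-j_2$. It is a highest weight vector with $N$ boxes added to both first rows, so $C=N(p+\lambda_1+\mu_1+N-1)$ on it. Now (\ref{rec}) gives (\ref{massless}). \qed

For example, $p=1$ with two empty diagrams gives von Weizs\"acker's zeron $\psi$. The pair $\lambda=\emptyset$, $\mu=(1)$ gives a neutrino proportional to $(a_1+ia_4^+)\psi$. The term $ia_4^+$, absent in \cite{lyre}, is needed because $[P_0+P_3,a_1]=-i(a_1+ia_4^+)$.

For a massive example, put $u_{rs}=\frac12[a_r^+,a_s^+]\Omega$. For any $p\ge2$ there is a neutral particle of spin one whose series (\ref{massive}) begins
\[
W\Big(u_{13}+\frac{im}{p(p+2)}\big[(p+1)(\alpha^+_{14}-\alpha^+_{23})u_{13}-\alpha^+_{13}(u_{14}-u_{23})\big]+\dots\Big).
\]

\bd
\item[Corollary (Particle Content):] Vacua have even charge $q$. States of helicity $h$ or spin $J$ have $q-2h$ or $q-2J$ even. Subject to this, the multiplicities at fixed $q$ are as follows.
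\[
\begin{array}{l|cccc}
 & p=1 & p=2 & p=3 & p\ge4\\ \hline
\mbox{vacuum} & \delta_{q,0} & 1 & 1 & \infty\\
\mbox{mass $0$, helicity $h$} & \delta_{q,2h} & * & \infty & \infty\\
\mbox{mass $m>0$, spin $J$} & 0 & 1 & \infty & \infty
\end{array}
\]
The entry $*$ is $\infty$ if $q=2h$. It is $1$ if $q>2h\ge0$ or $q<2h\le0$, and $0$ otherwise.
\ed

{\em Proof.} The parity conditions follow from
\[
q-2(j_1-j_2)=2(\lambda_2-\mu_2).
\]
Vacua belong to $\lambda=(a,a)$ and $\mu=(b,b)$, with $q=2(a-b)$. Admissibility means $a=b=0$ for $p=1$ and $ab=0$ for $p=2,3$. For $p\ge4$ it is no condition.

For $p=1$ an admissible pair consists of at most one row, which gives $q=2h$. For $p=2$, either $\lambda_2=\mu_2=0$, or one diagram has two rows and the other is empty. This gives $*$. A massive state at $p=2$ belongs to exactly one multiplet, namely $\nu=(q/2+J,\ q/2-J)$.

For $p\ge3$, any value of $\lambda_2-\mu_2$ can be reached with $\lambda_2\mu_2=0$, and then $j_1$ and $j_2$ are unrestricted. Letting both grow with $j_1-j_2=h$, or with $j_1-j_2=J$, gives infinitely many multiplets. \qed

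\section{Mass as a Measure of Information}

It remains to ask how many urs a particle needs. For this we use unit vectors in the Hilbert space completion of $F_p$. Let $-a_0=-2.338\dots$ be the first zero of the Airy function ${\rm Ai}$.

\bd
\item[Theorem 4 (Rule of Large Numbers):] Let $m>0$. Every unit vector whose mass distribution is supported in $[m,\infty)$ satisfies
\be\label{lower}
\langle n\rangle\ \ge\ m+a_0\,m^{1/3}-2p .
\ee
For each $p\ge2$ there is a constant $c_p$ such that, for all $m\ge1$, some such vector has $\langle n\rangle\le m+a_0m^{1/3}+c_p$.
\ed

{\em Proof.} The components of $z_1=\partial_1+ix_4$ and $z_2=\partial_2-ix_3$ are commuting normal operators. Their real and imaginary parts are the position operators of the $4p$ orthonormal modes with annihilators
\[
\frac{\partial_1-i\partial_4}{\sqrt2},\qquad \frac{\partial_4-i\partial_1}{\sqrt2},\qquad
\frac{\partial_2+i\partial_3}{\sqrt2},\qquad \frac{-i\partial_2-\partial_3}{\sqrt2}.
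\]
In the corresponding Schr\"odinger representation, the states are the $O(p)$-invariant, Clifford-valued $L^2$ functions of the $2\times p$ matrix $Z$ with rows $z_1,z_2$. These are the usual spinor variables for momentum (cf.\ \cite{hm}). The last two operators in (\ref{shift}) are $-i\bar z_2$ and $i\bar z_1$, so (\ref{conj}) becomes
\[
P_0+P_3=i|z_1|^2,\qquad P_0-P_3=i|z_2|^2,\qquad P_1+iP_2=iz_2\cdot\bar z_1 .
\]
Hence ur number, energy $E$ and mass $M$ are given by
\be\label{schr}
n+2p=\tfrac12(-\nabla^2+|Z|^2),\qquad E=\tfrac12|Z|^2,\qquad M^2=\det ZZ^\dagger .
\ee

Let $\psi$ have mass at least $m$ and finite $\langle n\rangle$. Then $\psi$ lies in the Sobolev space $H^1$. Since $E\ge M$, it vanishes for $r=|Z|<r_0=\sqrt{2m}$. On almost every ray, $f=r^{(4p-1)/2}\psi$ satisfies $f(r_0)=0$ and
\[
\int|\partial_r\psi|^2r^{4p-1}dr=\int\Big(|f'|^2+\frac{(4p-1)(4p-3)}{4r^2}|f|^2\Big)dr\ \ge\ \int|f'|^2dr .
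\]
Moreover $r^2/2\ge m+r_0(r-r_0)$. The lowest Dirichlet eigenvalue of $-\frac12\frac{d^2}{dt^2}+r_0t$ on $t>0$ is $a_0(r_0^2/2)^{1/3}=a_0m^{1/3}$. Integrating over the rays gives (\ref{lower}).

For the upper bound take a real scalar function $F$ of the singular values $\sigma_1\ge\sigma_2$ of $Z$. It is $O(p)$-invariant. Lebesgue measure reduces to a multiple of $(\sigma_1\sigma_2)^{2p-3}(\sigma_1^2-\sigma_2^2)^2d\sigma_1d\sigma_2$, and $|\nabla F|^2=F_{\sigma_1}^2+F_{\sigma_2}^2$. Use the conformal coordinates $K+iM=\frac12(\sigma_1+i\sigma_2)^2$, in which $E=\sqrt{M^2+K^2}$. Then
\[
\langle n\rangle+2p=\frac{\int E\,(F_M^2+F_K^2+F^2)\,d\rho}{\int F^2\,d\rho},\qquad
d\rho=\frac{M^{2p-3}K^2}{E}\,dM\,dK .
\]
Put $M=m+m^{1/3}t$ and $K=m^{1/2}u$. Choose $F=A(t)e^{-u^2/2}$, where $A(t)={\rm Ai}(t-a_0)$ for $t\ge0$ and $A(t)=0$ otherwise. On the support we have $0\le E-M\le u^2/2$, and $d\rho$ is a constant multiple of $(1+O(m^{-2/3}))\,u^2\,dt\,du$. The implied bound is a fixed polynomial in $t$ and $u$, so it is integrable against $F^2$ and the squared derivatives. The term $EF_K^2$ contributes $O(1)$. Therefore
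\[
\langle n\rangle+2p=m+m^{1/3}\,\frac{\int_0^\infty(A'^2+tA^2)\,dt}{\int_0^\infty A^2\,dt}+O(1).
\]
The quotient equals $a_0$, because $-A''+tA=a_0A$ and $A(0)=0$. \qed

The generators (\ref{gen}) are dimensionless, so $m$ is a unit of length divided by the reduced Compton wavelength. Ur theory takes this unit to be of the order of the cosmic radius. That identification is a physical assumption and is not proved here. Granting it, the estimate of $10^{40}$ urs for a proton in \cite{lyre} is the leading term of the least possible mean number of urs and anti-urs. Neither this term nor the next depends on the order $p\ge2$.

The results also limit what parabose quantization alone can say about quarks and leptons. By (\ref{schr}), the mass is zero for $p=1$ and has purely continuous spectrum for $p\ge2$. By the Corollary, a massive particle of given spin and ur charge occurs never, once, or infinitely often. So no order $p$ yields discrete nonzero masses, or a finite degeneracy such as three colours, with the generators (\ref{gen}). Both would have to come from additional structure, such as an interaction or a further quantization.

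\end{document}
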